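\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=25mm,right=25mm,top=18mm,bottom=19mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Sharp Milnor Number Bounds for Singularity Thresholds\\ up to $1-o(1)$}
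\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Svoray conjectured a lower bound for the $F$-pure threshold of an isolated hypersurface singularity in $n$ variables in terms of its Milnor number $\mu$. In characteristic zero it reads $\lct(f)\geq n/(1+\mu^{1/n})$ for $\mu^{1/n}\geq n-1$. We prove this inequality, and determine the equality cases, for $\mu^{1/n}\geq n+Cn^{2/3}$, where $C$ is an absolute constant. This gives the conjecture in large characteristic for thresholds up to $1-O(n^{-1/3})$. In the remaining range we prove the corresponding bound on $\mu$ up to a factor that tends to $1$. In particular, the least Milnor number of a non-rational isolated hypersurface singularity in $n$ variables is asymptotic to $(n-1)^n$.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field, let $n\geq2$, and let $f\in\fm^2\subset k[[x_1,\dots,x_n]]$ have finite Milnor number $\mu(f)=\dim_kk[[\underline x]]/\Jac(f)$. We ask how small the log canonical or $F$-pure threshold of $f$ can be, given $\mu(f)$. We call $f$ \emph{ordinary} if its lowest-degree form has finite Milnor number. If $f$ has order $d$, then $\mu(f)\geq(d-1)^n$, with equality exactly when $f$ is ordinary, and over $\CC$ an ordinary $f$ has $\lct(f)=\min\{1,\frac nd\}$. Svoray conjectured that ordinary singularities are extremal. Set
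\[
    \lambda(f)=\min\Big\{1,\frac{n}{1+\mu(f)^{1/n}}\Big\}.
\]

\begin{conjecture}[\cite{Sv}]\label{conj}
If $k$ has characteristic $p>0$, then $\fpt(f)\geq\lambda(f)-\frac{n-1-\lambda(f)}{p}$.
\end{conjecture}

This is proved in~\cite{Sv} for semi-quasi-homogeneous $f$, for $n=2$, and for $n\geq p+1$. As $p\to\infty$, it becomes the inequality $\lct(f)\geq\lambda(f)$ over $\CC$. Rational singularities have $\lct(f)=1$, so only non-rational ones matter. Our main result treats them in every dimension, with no nondegeneracy hypothesis:

\begin{theorem}\label{thm:main}
There are absolute constants $d_0$ and $C$ with the following property. Let $f\in\fm^2\subset\CC[[x_1,\dots,x_n]]$ define a non-rational isolated singularity, and assume that $d=n/\lct(f)$ is at least $d_0$. Then:
\begin{enumerate}
    \item\label{main:exact} If $\lct(f)\leq1-2d^{-1/3}$, then $\mu(f)\geq(d-1)^n$, with equality if and only if $f$ is ordinary.
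    \item\label{main:asym} In all cases, $\mu(f)\geq(1-Cd^{-1/3})(d-1)^n$.
\end{enumerate}
\end{theorem}

As $d\geq n$, the hypothesis $d\geq d_0$ is automatic in large dimension. We draw two consequences. The first concerns Conjecture~\ref{conj}. Note that $\lambda(f)<1$ exactly when $\mu(f)^{1/n}>n-1$.

\begin{theorem}\label{thm:conj}
There is an absolute constant $C$ such that the following hold whenever $\mu^{1/n}\geq n+Cn^{2/3}$:
\begin{enumerate}
    \item\label{conj:lct} If $k=\CC$ and $\mu(f)=\mu$, then $\lct(f)\geq\lambda(f)$, with equality if and only if $f$ is ordinary.
    \item\label{conj:fpt} There is $p_0=p_0(n,\mu)$ such that Conjecture~\ref{conj} holds for every $f$ with $\mu(f)=\mu$ in every characteristic $p\geq p_0$.
\end{enumerate}
\end{theorem}

The second is an asymptotically sharp numerical criterion for rationality:

\begin{corollary}\label{cor:rational}
Let $\mu_n$ be the least Milnor number of a non-rational isolated hypersurface singularity in $\CC^n$. For an absolute constant $C$, we have
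\[
    (1-Cn^{-1/3})(n-1)^n\leq\mu_n\leq(n-1)^n.
\]
Moreover, $\lct(f)\geq(1-Cn^{-4/3})\lambda(f)$ for every isolated hypersurface singularity in $\CC^n$.
\end{corollary}

We do not prove Conjecture~\ref{conj} in full. Theorem~\ref{thm:conj} leaves open the range $\mu^{1/n}<n+Cn^{2/3}$ and the primes $p<p_0$, and we give no bound for $p_0$. Example~\ref{ex:fermat} explains why our method stops just short of threshold $1$.

The closest earlier result over $\CC$ is due to Cluckers, Koll\'ar and Musta\c{t}\u{a}~\cite{CM,CKM}. They show that $\lct(f)=\lct(\langle f\rangle+\Jac(f)^2)$ for non-rational $f$. With the inequality $e(\mathfrak a)\geq(n/\lct(\mathfrak a))^n$ of de Fernex, Ein and Musta\c{t}\u{a}~\cite{dFEM}, this gives $\mu(f)\geq(d/2)^n$. Musta\c{t}\u{a}~\cite{Mu} proves $\lct(\fm\Jac(f))\geq n/(1+\mu(f)^{1/n})$, but $\lct(f)\leq\lct(\fm\Jac(f))$, so this does not bound $\lct(f)$ from below. Furuya~\cite{Fu} bounds $\mu(f)$ from below by means of the Newton polyhedron. Teissier's conjecture, proved by Dirks and Musta\c{t}\u{a}~\cite{DM}, bounds the threshold by polar invariants instead of $\mu(f)$.

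Our proof starts from a valuation $v$ computing $\lct(f)$, scaled so that $v(f)=1$. If $v$ is monomial, a weighted B\'ezout inequality suffices, as in~\cite{Sv}. In general, we use polynomials of small value as additional coordinates, and we let $T$ be the part of the log discrepancy of $v$ that they miss. After reduction modulo $p$, we compare the Jacobian ideal with the operators $\partial_i+\tau\partial_i(f)$ by a determinant argument (Proposition~\ref{prop:main}). The defect $T$ then raises the bound for $\log\mu(f)$ by $dT$ and lowers it by about $nT$, and the gain exceeds the loss as soon as $d$ is slightly larger than $n$.

\section{Valuations and Differential Forms}\label{sec:val}

In this section, we choose the valuation and prove two preliminary estimates for it. By finite determinacy, we may take $f$ in $P=\CC[x_1,\dots,x_n]$. We write $K=\CC(x_1,\dots,x_n)$, $\Omega=\Omega_{K/\CC}$, $dx=dx_1\wedge\dots\wedge dx_n$ and $\mu=\mu(f)$. For a vector $a$, we set $|a|=\sum_ia_i$. Monomials are ordered lexicographically, with $x_1>\dots>x_n$. Divisorial valuations are allowed to be rescaled.

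\begin{definition}
Let $(K,v)$ be a discretely valued field. A \textbf{norm} on a finite-dimensional $K$-vector space is a function $\nu$ such that $\nu(\sum_ih_ib_i)=\min_i(v(h_i)+\nu(b_i))$ for some basis $(b_i)$, with $\nu(b_i)\in\mathbb R$. Such a basis is \textbf{orthogonal}, and it is \textbf{orthonormal} if all $\nu(b_i)$ vanish. The \textbf{Gauss norm} on $K^N$ is the one for which the standard basis is orthonormal. The \textbf{exponents} of a norm $\nu$ on $K^N$ are its values on a basis that is orthogonal for $\nu$ and orthonormal for the Gauss norm.
\end{definition}

We use the following standard facts (see~\cite{BE}). Any two norms have a common orthogonal basis. Subspaces, quotients and determinants inherit norms, and the norm of the determinant is additive in exact sequences. The exponents, listed in increasing order, are well defined and increase with $\nu$.

\begin{lemma}\label{lem:pivot}
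Let $A\in\mathrm{GL}_N(K)$ and $\rho\in\mathbb R^N$, and let $\gamma_1\leq\dots\leq\gamma_N$ be the exponents of $\nu(g)=\min_i(v((Ag)_i)+\rho_i)$. Then
\[
    \gamma_1+\dots+\gamma_j=\min_{|I|=|J|=j}\Big(v(\det A_{I,J})+\sum_{i\in I}\rho_i\Big).
\]
After a permutation of the coordinates, for every $j$ the restriction of $\nu$ to $K^j\times0$ has exponents $\gamma_1,\dots,\gamma_j$ and satisfies $\nu(g)\leq v(g_j)+\gamma_j$.
\end{lemma}

\begin{proof}
Run Gaussian elimination, always choosing the pivot that minimizes $v(A_{ij})+\rho_i$ among the remaining entries. The row operations change neither $\nu$ nor the displayed minima. They produce an upper triangular matrix, which upper unitriangular column operations with integral coefficients make diagonal. All assertions can be read off from this form.
\end{proof}

Let $v$ be a divisorial valuation of $K$ centered at the origin, with log discrepancy $A(v)$. Choose $u_1,\dots,u_n\in K^\times$ such that $v(u_1)\neq0$ and $u_2,\dots,u_n$ are units with algebraically independent residues. Declaring the forms $d\log u_i$ orthonormal defines a norm on $\Omega$, which we again call $v$ (see~\cite{Te}). It is independent of the $u_i$ and compatible with extensions of function fields, and it satisfies
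\[
    v(dh)\geq v(h),\qquad v(dh)=v(h)\ \text{ if }v(h)\neq0,\qquad v(dx)=A(v).
\]
We identify $\Omega$ with $K^n$ through the basis $dx_i$. The exponents of $v$ have sum $A(v)$, and the smallest one is $v(\fm)$. We denote the largest one by $\delta$. Thus
\begin{equation}\label{eq:delta}
    v(\partial_ih)\geq v(h)-\delta\qquad\text{for all }h\in K.
\end{equation}

\begin{definition}\label{def:weights}
Let $v$ be as above.
\begin{enumerate}
    \item For a norm $\nu$ on $\Omega$, let $w_i(\nu)$ be the maximum of $\nu$ on $dx_i+\sum_{j>i}Kdx_j$. These numbers have sum $\nu(dx)$ and lie between the smallest and the largest exponent of $\nu$. We write $w_i=w_i(v)$.
    \item For $t>0$, let $\nu_t$ be the smallest norm on $\Omega$ such that $\nu_t(dg)\geq\min\{t,v(g)\}$ for all $g\in P$. We write $w_i(t)=w_i(\nu_t)$.
    \item For $m\in\NN^n$, let $\psi(m)$ be the supremum of $v(g)$ over all $g\in P$ with leading monomial $x^m$.
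\end{enumerate}
\end{definition}

To construct $\nu_t$, choose $g_1,\dots,g_n\in\fm$ maximizing $\sum_i\min\{t,v(g_i)\}-v(\det(\partial_jg_i))$. This quantity is at most $A(v)$ and lies in finitely many cosets of $v(K^\times)$, so the maximum exists. By Cramer's rule, $\nu_t$ is the norm for which the $dg_i$ are orthogonal with values $\min\{t,v(g_i)\}$. We call $g_1,\dots,g_n$ a \textbf{$t$-basis}. Note that $0\leq w_i(t)\leq w_i(t')\leq w_i$ for $t\leq t'$. By Lemma~\ref{lem:pivot}, for any one norm $\nu$ we can order the variables so that $w_1(\nu)\geq\dots\geq w_n(\nu)$ are its exponents.

\begin{lemma}\label{lem:basic}
Let $v$ be as above.
\begin{enumerate}
    \item\label{basic:psi} We have $\psi(m)\leq w\cdot m$. If $w(t)\cdot m<t$, then $\psi(m)\leq w(t)\cdot m$.
    \item\label{basic:count} If $v(\partial_if)\geq\theta>0$ for all $i$, then $\dim P/\{v>t\}\leq\mu\cdot\#\{q\in\NN^n:\theta|q|\leq t\}$.
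\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ involves only $x_i,\dots,x_n$, then $v(\partial_ig)\geq v(g)-w_i$ and $v(\partial_ig)\geq\min\{t,v(g)\}-w_i(t)$. If $g$ has leading monomial $x^m$, apply $\partial_1^{m_1},\dots,\partial_n^{m_n}$ in this order. Each step is of the above kind, and the result is a nonzero constant. This gives the first item. For the second, $P/\{v>t\}$ is a local Artinian ring, so it is spanned by the products $b\prod_i(\partial_if)^{q_i}$, where $b$ runs through a basis of the Milnor algebra.
\end{proof}

From now until the end of Section~\ref{sec:proof}, $f$ is non-rational, and we set
\[
    \alpha=\lct(f),\qquad d=\frac n\alpha,\qquad s=\frac1d.
\]
Some divisorial valuation $v$ centered at the origin satisfies
\[
    v(f)=1,\qquad A(v)=\alpha.
\]
This is clear if $\alpha<1$. If $\alpha=1$, it holds because the pair $(\CC^n,\{f=0\})$ is not canonical at the origin (Theorems 7.9 and 11.1 in~\cite{Ko}). We fix such a $v$ with $v(\fm)$ as large as possible. The maximum is attained by a divisor on a log resolution of $f\cdot\fm$.

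\begin{lemma}\label{lem:bounded}
If $\mu\leq d^n$, then $\delta<15s$, and the exponents $\gamma_i$ of $v$ satisfy $\sum_iF(\gamma_i/s)\leq22$, where $F(x)=x-1-\log x$.
\end{lemma}

\begin{proof}
Order the variables so that $w_1\geq\dots\geq w_n$ are the exponents of $v$. We first show that
\begin{equation}\label{eq:line}
    \mu\geq\frac{(1-w_2)^n}{(2w_1-w_2)w_2\cdots w_n}.
\end{equation}
Let $K'$ be the algebraic closure of $\CC(x_2,\dots,x_n)$, and extend $v$ to $K'(x_1)$. Its residue field is transcendental over that of $K'$, so it is a Gauss valuation: for some $\varphi\in K'$, it is one of the valuations
\[
    v_t\Big(\sum_jc_j(x_1-\varphi)^j\Big)=\min_j\,(v(c_j)+jt).
\]
For rational $t$, the form $d\log(x_1-\varphi)$ completes an orthonormal basis of forms on $K'$ to one for $v_t$. Hence $v=v_{w_1}$ and $A(v_t)=\alpha+t-w_1$. Write $f=\sum_jc_j(x_1-\varphi)^j$, and let $j_0$ be the largest $j$ with $v(c_j)+jw_1=1$.

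Assume that $w_1>w_2$. For small rational $h>0$, the valuation $v_{w_1-h}$ is at least $v(\fm)$ on $\fm$ and equals $1-j_0h$ on $f$. Therefore $\alpha-h\geq\alpha(1-j_0h)$, that is, $j_0\alpha\geq1$. If $j_0=1$, then $\alpha=1$, and $v_{w_1-h}/(1-h)$ contradicts the maximality of $v(\fm)$. So $j_0\geq2$. By the Newton polygon, $\partial_1f$ then has a root $\varphi'$ with $v(\varphi'-\varphi)\geq w_1$. Replacing $\varphi$ by $\varphi'$, we may assume that $c_1=0$.

Put $v^+=v_{2w_1-w_2}$. Then $v^+(\partial_1f)\geq1-w_2$. For $i\geq2$, we have
\[
    \partial_if=\sum_j\partial_i(c_j)(x_1-\varphi)^j-\partial_i(\varphi)\,\partial_1f.
\]
Here $v(\partial_ic_j)\geq v(c_j)-w_2$ by Lemma~\ref{lem:pivot}, and $v(\partial_i\varphi)\geq0$ by~\eqref{eq:delta} applied to $x_1-\varphi$. Thus $v^+(\partial_if)\geq1-w_2$ for every $i$. If $w_1=w_2$, the same holds with $v^+=v$. A polynomial with leading monomial $x^m$ has $v^+$-value at most $(2w_1-w_2)m_1+\sum_{i\geq2}w_im_i$. So the monomials for which this number is at most $t$ are independent in $P/\{v^+>t\}$. Item~\ref{basic:count} of Lemma~\ref{lem:basic} now gives~\eqref{eq:line} as $t\to\infty$.

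Put $a_i=w_i/s$, so that $\sum_ia_i=n$. As $w_2\leq\frac12$ and $ns\leq1$, we have $(1-w_2)^n\geq e^{-1.4a_2}$. Hence~\eqref{eq:line} and $\mu\leq d^n$ give $\sum_iF(a_i)\leq1.4a_2+\log2$. Keeping the terms $i=1,2$ and using $a_2\leq a_1$, we get $0.6a_1-2\log a_1\leq2+\log2$. This forces $a_1<15$, and both claims follow.
\end{proof}

The next lemma will allow us to ignore very small error terms.

\begin{lemma}\label{lem:gap}
If $\frac{1}{v(\fm)}-\frac1\delta<1$, then $\ord(f)=d$.
\end{lemma}

\begin{proof}
Let $o=\ord(f)$, and let $f_o$ be the lowest-degree form of $f$. Some derivative of $f$ of order $o$ is a unit, so $o\delta\geq1$ by~\eqref{eq:delta}. Hence $(o+1)v(\fm)>1$, and therefore $v(f_o)=1$. We may assume that $v(x_n)=v(\fm)$. Let $v'$ be the restriction of $v$ to the field generated by the ratios $x_i/x_n$, and let $v'_t$ be its Gauss extension to $K$ with $x_n\mapsto t$. Since $dx=\pm x_n^n\,d\log x_n\wedge\bigwedge_{i<n}d(x_i/x_n)$, we have $A(v'_t)\leq\alpha-nh$ for $t=v(\fm)-h$. For small rational $h>0$, we also have $v'_t(f)\geq1-oh$. Thus $\alpha-nh\geq\alpha(1-oh)$, that is, $\alpha\geq n/o$. The reverse inequality always holds.
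\end{proof}

\section{A Frobenius Estimate for Hilbert Series}\label{sec:hilbert}

In this section, we set up the reduction modulo $p$ and use it to bound $\mu$ in terms of the function $\psi$.

Fix a finite set $\Sigma\subset\NN^n$. Spread out $f$, a smooth model on which $v$ is given by a divisor, and functions $u_1,\dots,u_n$ as above, with $u_1$ a uniformizer. For every $p\gg0$ we obtain the same objects over an algebraically closed field $k$ of characteristic $p$. We keep the notation $P$, $K$, $v$, $f$ for them, while $\psi$ always denotes the function defined over $\CC$. We can arrange the following:
\begin{enumerate}
    \item The numbers $\mu$, $\alpha$, $\delta$, $w_i$, and the values of any finitely many prescribed rational functions are unchanged.
    \item The monomials $u^a$ with $0\leq a_i<p$ form an orthogonal basis of $K$ over $K^p$. In particular, $v(dh)\geq v(h)$, and~\eqref{eq:delta} holds.
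    \item If $g$ lies in the span of $\{x^m:m\in\Sigma\}$ and has leading monomial $x^m$, then $v(g)\leq\psi(m)$.
\end{enumerate}
For the last item, reduce a basis of this span that has distinct leading monomials and linearly independent $v$-initial forms.

Let $\Phi\colon K\to K^p$ take the coefficient of $(x_1\cdots x_n)^{p-1}$ in the basis $\{x^a:0\leq a_i<p\}$. The Cartier operator sends $h\,dx$ to $\Phi(h)^{1/p}dx$. It also sends $\sum_ah_a^pu^a\bigwedge_id\log u_i$ to $h_0\bigwedge_id\log u_i$. Comparing the two descriptions gives
\begin{equation}\label{eq:cartier}
    v(\Phi(h))\geq v(h)-(p-1)\alpha.
\end{equation}

\begin{proposition}\label{prop:hilbert}
Let $\sigma>0$, and let $m\in\NN^n$ be random, with probability proportional to $e^{-\sigma w\cdot m}$. Then
\[
    \mu\geq\frac{(1-\delta)^n}{w_1\cdots w_n}\,\EE\big[e^{\sigma(w\cdot m-\psi(m))}\big].
\]
\end{proposition}

\begin{proof}
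In characteristic $p$, let $0\neq h=\sum_{a}g_a^px^a$, where $0\leq a_i<p$ and each $g_a$ lies in the span of $\{x^m:m\in\Sigma\}$. Let $a$ be the largest index with $g_a\neq0$, and let $x^m$ be the leading monomial of $g_a$. Applying $\partial_1^{a_1},\dots,\partial_n^{a_n}$ in this order turns $h$ into $a!\,g_a^p$. Each $\partial_i$ is applied to an element killed by $\partial_1,\dots,\partial_{i-1}$, so it lowers $v$ by at most $w_i$. Hence $v(h)\leq p\psi(m)+w\cdot a$. Together with~\eqref{eq:delta} and item~\ref{basic:count} of Lemma~\ref{lem:basic}, whose proof works in any characteristic, this gives
\[
    \#\{(m,a):p\psi(m)+w\cdot a\leq t\}\leq\dim P/\{v>t\}\leq\mu\cdot\#\{q:(1-\delta)|q|\leq t\}.
\]
Integrate against $\frac\sigma pe^{-\sigma t/p}dt$, divide by $p^n$ and let $p\to\infty$. We get
\[
    \sum_{m\in\Sigma}e^{-\sigma\psi(m)}\prod_i\frac{1-e^{-\sigma w_i}}{\sigma w_i}\leq\frac{\mu}{\sigma^n(1-\delta)^n}.
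\]
Now let $\Sigma$ increase to $\NN^n$.
\end{proof}

\begin{remark}
Dinh and H\`a~\cite{DH} use the same decomposition of $P$ over $P^p$ to bound Hilbert functions of ideals generated by powers of forms. The step $j_0\geq2$ in Lemma~\ref{lem:bounded} is a one-variable version of the argument with arcs in~\cite{CM}.
\end{remark}

\section{Twisted Derivatives and the Milnor Number}\label{sec:twisted}

The factor $(1-\delta)^n$ in Proposition~\ref{prop:hilbert} is too small for our purpose. In this section, we prove a second inequality that avoids it. Order the variables so that the numbers $\omega_i=w_i(\frac34)$ are the exponents of $\nu_{3/4}$, and note that $\omega_i\geq v(\fm)$. Set
\[
    T=\alpha-|\omega|\geq0,\qquad\Sigma=\{m\in\NN^n:\omega\cdot m<\tfrac34\}.
\]
Put $D(m)=\omega\cdot m-\psi(m)$ for $m\in\Sigma$, and $D(m)=0$ otherwise. By Lemma~\ref{lem:basic}, $0\leq D<1$.

\begin{definition}\label{def:system}
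A \textbf{weighted system} consists of polynomials $z_1,\dots,z_N\in\fm$ and numbers $0<e_j\leq\min\{\frac34,v(z_j)\}$, which include a $\frac34$-basis $(g_i)$ with the weights $\min\{\frac34,v(g_i)\}$. Let $\mathcal L$ be the $K$-vector space with orthogonal basis $X_1,\dots,X_n,W_1,\dots,W_N$, where $\|X_i\|=0$ and $\|W_j\|=e_j$. Define $\pi\colon\mathcal L\to\Omega$ by $X_i\mapsto dx_i$ and $W_j\mapsto dz_j$.
\begin{enumerate}
    \item Identify $\ker\pi$ with $K^N$ through the coefficients of the $W_j$. The exponents $e'_1,\dots,e'_N\in[0,\frac34]$ of $\|\cdot\|$ on $\ker\pi$ are the \textbf{relation weights}.
    \item For $0\leq t\leq\frac34$, replace each $e_j$ by $\min\{t,e_j\}$, and let $\beta(t)$ be the value at $dx$ of the resulting quotient norm on $\Omega$.
\end{enumerate}
\end{definition}

The function $\beta$ is non-decreasing. For $t=\frac34$ the quotient norm is $\nu_{3/4}$, so $\beta(\frac34)=|\omega|$. Truncating the $e_j$ at $t$ replaces the norm on $\ker\pi$ by its minimum with the Gauss norm shifted by $t$. Additivity of determinants therefore gives $\beta(t)=\sum_j\min\{t,e_j\}-\sum_j\min\{t,e'_j\}$. Consequently, for every smooth function $F$,
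\begin{equation}\label{eq:beta}
    \sum_jF(e_j)-\sum_jF(e'_j)=\int_0^{3/4}F'(t)\,d\beta(t).
\end{equation}

\begin{proposition}\label{prop:main}
Fix a weighted system, $\sigma>0$ and $\ell\in\mathbb R$. Let $M_i,Q_i$ $(i\leq n)$ and $R_j,R'_j$ $(j\leq N)$ be independent exponential random variables with rates $\sigma\omega_i$, $\sigma$, $\sigma(1-e_j)$ and $\sigma(1-e'_j)$, respectively. Put $m=\lfloor M\rfloor$ and $H=T+\omega\cdot M-e'\cdot R'$, and consider the events
\[
    \mathcal B=\{e\cdot R+\delta|Q|\geq1-\ell\},\qquad
    \mathcal G=\{m\in\Sigma,\ \max_jR'_j<1,\ H<\ell\}.
\]
Then
\[
    \mu\Big(1+\EE\big[e^{\sigma\delta|Q|}\mathbf 1_{\mathcal B}\big]\Big)\geq
    \frac{e^{-\sigma T}}{\omega_1\cdots\omega_n}\prod_j\frac{1-e_j}{1-e'_j}\cdot
    \EE\big[e^{\sigma D(m)}\big(1-e^{-\sigma(\ell-H)}\big)\mathbf 1_{\mathcal G}\big].
\]
\end{proposition}

Before reducing modulo $p$, we choose two bases, both orthonormal for the Gauss norm. The first is a basis $k_1,\dots,k_N$ of $\ker\pi$ with $\|k_j\|=e'_j$. The second is a basis $\pi(l_1),\dots,\pi(l_n)$ of $\Omega$, where $l_i\in\mathcal L$ and $\|l_i\|=\omega_i$. We reduce these data together with those of Section~\ref{sec:hilbert}. Below, the multi-indices $a\in\NN^n$ and $r\in\NN^N$ have entries smaller than $p$, unless stated otherwise. Set
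\[
    S=P[y_1,\dots,y_N]/\langle y_1^p,\dots,y_N^p\rangle,\qquad
    \nabla_i=\partial_i+\sum_jy_j\,\partial_i(z_j).
\]
The operators $\nabla_i$ commute. The ring $S$ acts on $P[Z_1,\dots,Z_N]$, with $y_j$ acting as $\partial/\partial Z_j$. For $h\in S$ and $g\in P[Z]$, define
\[
    [h,g]=\Phi\big((hg)|_{Z=z}\big),\qquad
    G(h)=(p-1)\alpha+\inf_{a\in\NN^n,\,r\in\NN^N}\big(v([h,x^aZ^r])-e\cdot r\big),
\]
where the infimum is over all multi-indices. Since $\Phi$ kills derivatives, the chain rule gives $[\nabla_ih,g]=-[h,\partial g/\partial x_i]$. Together with~\eqref{eq:cartier}, this shows that
\begin{equation}\label{eq:G}
    G(x_ih)\geq G(h),\qquad G(\nabla_ih)\geq G(h),\qquad G\Big(\sum_rg_ry^r\Big)\geq\min_r\,(v(g_r)-e\cdot r).
\end{equation}
So the sets $\{G>t\}$ are $P$-submodules of $S$, and each contains $\fm^cS$ for some $c$. The finite-dimensional space $S/\{G>p\ell\}$ is filtered both by $G$ and by the degree in $y$. Choose a basis $(h_i)$ adapted to both filtrations, with $h_i\in S$ of $y$-degree $\kappa_i$ and $G(h_i)=\ell_i\leq p\ell$. The next two lemmas estimate the numbers $\kappa_i+\ell_i$ from opposite sides.

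\begin{lemma}\label{lem:upper}
For $q\in\NN^n$, put $\phi(q,r)=|q|+|r|-e\cdot r$ if $e\cdot r+\delta|q|<p(1-\ell)$, and put $\phi(q,r)=(1-\delta)|q|+|r|-e\cdot r$ otherwise. Then
\[
    \sum_ie^{-\sigma(\kappa_i+\ell_i)/p}\leq\mu\sum_{q,r}e^{-\sigma\phi(q,r)/p}.
\]
\end{lemma}

\begin{proof}
Extend scalars to $k((\hbar))$, and put $\tau=\hbar^{-1}$, $\zeta_j=\hbar y_j$ and $E=\sum_{j<p}\tau^jf^j/j!$. Let $b\in P$ run through a basis of the Milnor algebra, and set
\[
    B_{q,r,b}=\hbar^{|q|+|r|}y^r\prod_i\big(\nabla_i+\tau\partial_i(f)\big)^{q_i}\,b.
\]
This is a polynomial in $x$, $\zeta$ and $\hbar$. Modulo $\hbar$, it equals $b\zeta^r\xi^q$, where $\xi_i=\partial_i(f)+\sum_j\zeta_j\partial_i(z_j)$. The $\zeta_j$ and $\xi_i$ generate the same ideal as the $\zeta_j$ and $\partial_i(f)$. By Nakayama's lemma, the $B_{q,r,b}$ therefore span $(P/\fm^c)[\zeta]/\langle\zeta_j^p\rangle\otimes k[[\hbar]]$ over $k[[\hbar]]$, for every $c$.

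Let $(\Lambda_i)$ be the dual basis of $(h_i)$, so that $\Lambda_i$ vanishes on $\{G>\ell_i\}$. We claim that
\begin{equation}\label{eq:order}
    \ord_\hbar\Lambda_i(EB_{q,r,b})\geq\phi(q,r)-\ell_i.
\end{equation}
Write $EB_{q,r,b}=\hbar^{|q|+|r|}\sum_j\tau^jF_j$ with $F_j\in S$. Give $y_j$ the value $-e_j$ and $\tau$ the value $-1$. By~\eqref{eq:delta}, each operator $\nabla_i+\tau\partial_i(f)$ lowers values by at most $\delta$. Hence $G(F_j)\geq j-e\cdot r-\delta|q|$ for all $j$, by~\eqref{eq:G}. This proves~\eqref{eq:order} in the second case of the definition of $\phi$. In the first case, it shows that $\Lambda_i(F_j)=0$ for $j\geq p$. For $j<p$, we use the congruence $E\circ(\nabla_i+\tau\partial_i(f))\equiv\nabla_i\circ E\pmod{\tau^p}$. It gives $F_j=\nabla^q(y^rf^jb)/j!$, so $G(F_j)\geq j-e\cdot r$ by~\eqref{eq:G}, and~\eqref{eq:order} follows again.

Fix $t\in\mathbb R$ and let $I=\{i:\kappa_i+\ell_i\leq t\}$. Multiplication by $f$ is nilpotent on $S/\{G>p\ell\}$ and preserves both filtrations. So the matrix $(\Lambda_i(Eh_j))_{i,j\in I}$ is block triangular with unipotent diagonal blocks, and
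\[
    \det\big(\Lambda_i(E\hbar^{\kappa_j}h_j)\big)_{i,j\in I}=\hbar^{\sum_{i\in I}\kappa_i}.
\]
Each $\hbar^{\kappa_j}h_j$ is a polynomial in $x$, $\zeta$ and $\hbar$. Expand it in the $B_{q,r,b}$, and expand the determinant accordingly. By~\eqref{eq:order}, there are $|I|$ distinct triples $(q,r,b)$ for which the sum of the $\phi(q,r)$ is at most $\sum_{i\in I}(\kappa_i+\ell_i)$. Therefore
\[
    \sum_i(t-\kappa_i-\ell_i)_+\leq\mu\sum_{q,r}(t-\phi(q,r))_+.
\]
Integrating against $e^{-\sigma t/p}dt$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
Put $\chi(t)=(e^{-\sigma t}-e^{-\sigma\ell})_+$ and $\rho_{a,r}=(p-1)T+\omega\cdot a-e'\cdot r$. For every integer $\kappa\geq0$,
\[
    \sum_{i:\,\kappa_i\leq\kappa}\chi\Big(\frac{\ell_i}{p}\Big)\geq\sum_{m\in\Sigma}\ \sum_a\ \sum_{|r|\leq\kappa}\chi\Big(\psi(m)+\frac{\rho_{a,r}}{p}\Big).
\]
\end{lemma}

\begin{proof}
We extend scalars from $P^p$ to $K$ and expand at the generic point. We have $K\otimes_{P^p}S=K[X,y]/\langle X_i^p,y_j^p\rangle$, where $X_i=1\otimes x_i-x_i\otimes1$. Similarly, $K\otimes_kP[Z]=K[X,W]$, where $W_j=1\otimes Z_j-z_j\otimes1$. The pairing extends $K$-bilinearly. To compute $[h,g]$, one lets $y_j$ act as $\partial/\partial W_j$, substitutes $W_j=z_j(x+X)-z_j(x)$, and takes the coefficient of $(X_1\cdots X_n)^{p-1}$. Extend $\|\cdot\|$ from $\mathcal L$ to a monomial valuation on $K[X,W]$. Since $v(x_i)\geq0$ and $v(z_j)\geq e_j$, the definition of $G$ gives
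\begin{equation}\label{eq:test}
    G(h)\leq v([h,g])+(p-1)\alpha-\|g\|\qquad\text{for }h\in S\text{ and }0\neq g\in K[X,W].
\end{equation}

We apply this to the polynomials
\[
    g_{a,r}=\prod_il_i^{\,p-1-a_i}\prod_jk_j^{r_j},\qquad|r|\leq\kappa,
\]
for which $(p-1)\alpha-\|g_{a,r}\|=\rho_{a,r}$. Let $\bar X_i$ be the linear form in $X$ that has the same coefficients as $\pi(l_i)$. Let $\bar y_1,\dots,\bar y_N$ be the linear forms in $y$ dual to $k_1,\dots,k_N$. The substitution above sends $l_i$ to $\bar X_i$ and $k_j$ to $0$, modulo $\langle X\rangle^2$.

Consider the matrix of the pairings $[\bar X^{a'}\bar y^{r'},g_{a,r}]$. Counting orders in $X$ shows that an entry vanishes if $|a'|-|r'|>|a|-|r|$. If equality holds, only the linear part of the substitution contributes. Every factor $k_j$ must then be differentiated, so the entry vanishes unless $r'\geq r$ componentwise. If moreover $r'=r$, it vanishes unless $a'=a$, and then it equals $r!\det(\bar X)^{p-1}$, which is a unit. So the matrix is triangular for a suitable order, with units on the diagonal. In particular, all its principal minors are units.

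The bases $\{\bar X^a\bar y^r\}$ and $\{1\otimes x^ay^r\}$ of the elements of $y$-degree at most $\kappa$ differ by a matrix that is invertible over the valuation ring. Hence, for every set of rows, the matrix $A=([x^{a'}y^{r'},g_{a,r}])$ has a minor of value at most $0$ on those rows. Apply Lemma~\ref{lem:pivot} to $A$ and $\rho$. We obtain an ordering $b_1,b_2,\dots$ of the monomials $x^ay^r$ and numbers $\gamma_1\leq\gamma_2\leq\cdots$ with two properties. First, $\gamma_1+\dots+\gamma_j$ is at most the sum of the $j$ smallest numbers $\rho_{a,r}$. Second, by~\eqref{eq:test},
\[
    G\Big(\sum_{i\leq j}c_i^pb_i\Big)\leq p\,v(c_j)+\gamma_j\qquad\text{for }c_i\in P.
\]
By the second property, the monomials $x^{pm}b_j$ with $m\in\Sigma$ and $p\psi(m)+\gamma_j\leq t$ are linearly independent modulo $\{G>t\}$. As $\chi$ is non-increasing and vanishes on $[\ell,\infty)$, the left side of the lemma is at least $\sum_{m,j}\chi(\psi(m)+\gamma_j/p)$. As $\chi$ is also convex, the first property and the inequality for weak majorization allow us to replace the $\gamma_j$ by the $\rho_{a,r}$.
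\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Multiply the inequality of Lemma~\ref{lem:lower} by $e^{-\sigma\kappa/p}-e^{-\sigma(\kappa+1)/p}$ and sum over $\kappa\geq0$. Using $\chi(t)\leq e^{-\sigma t}$ and Lemma~\ref{lem:upper}, we get
\[
    \sum_{m\in\Sigma}\sum_{a,r}e^{-\sigma|r|/p}\chi\Big(\psi(m)+\frac{\rho_{a,r}}p\Big)\leq\mu\sum_{q,r}e^{-\sigma\phi(q,r)/p}.
\]
Divide by $p^{n+N}$ and let $p\to\infty$. Both sides are Riemann sums, in the variables $M=m+a/p$ and $R'=r/p$ on the left, and $Q=q/p$ and $R=r/p$ on the right. As $\delta<1$, the right side converges, and its limit is at most
\[
    \mu\,\sigma^{-n-N}\prod_j(1-e_j)^{-1}\big(1+\EE[e^{\sigma\delta|Q|}\mathbf 1_{\mathcal B}]\big).
\]
The left side tends to the integral of $e^{-\sigma|R'|}\chi(H-D(m))$ over $\{m\in\Sigma,\ \max_jR'_j<1\}$. Since $D\geq0$, the integrand is at least $e^{-\sigma(|R'|+H)}e^{\sigma D(m)}(1-e^{-\sigma(\ell-H)})_+$. Finally, $e^{-\sigma(|R'|+H)}$ is the density of $(M,R')$ multiplied by $e^{-\sigma T}\sigma^{-n-N}\prod_i\omega_i^{-1}\prod_j(1-e'_j)^{-1}$.
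\end{proof}

\begin{remark}
The operators $\partial_i+\tau\partial_i(f)$ are those of Dwork's twisted de Rham complex, and the use of a truncated exponential to trivialize a connection is familiar from the Cartier transform of Ogus and Vologodsky~\cite{OV}. A first-order form of this idea, namely differentiating a relation $f^N\in\fm^{[p]}$, underlies the bounds of Bhatt and Singh~\cite{BS} and the semi-quasi-homogeneous case in~\cite{Sv}.
\end{remark}

\section{The Milnor Number Bound}\label{sec:proof}

In this section, we prove Theorem~\ref{thm:main}. Throughout, we assume that
\[
    \mu\leq(d-1)^n,
\]
and that $s=1/d$ is smaller than a suitable absolute constant. Recall that $ns=\alpha\leq1$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. We set
\[
    \varepsilon=s^{1/3},\qquad Y=\frac Ts,\qquad V=\sum_i\Big(\frac{\omega_i}{s}-1\Big)^2.
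\]
We call an index $i$ \textbf{regular} if $|\omega_i/s-1|\leq\frac1{10}$. At most $100V$ indices are not regular.

\begin{lemma}\label{lem:apriori}
We have $Y\leq C$, $V\leq C$, and $cs\leq\omega_i\leq\delta<15s$ for every $i$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:hilbert} with $\sigma=8/s$. Then $\EE[w\cdot m]\leq n/\sigma\leq\frac18$. By Lemma~\ref{lem:bounded}, $w_i<15s$, so $\PP(m_i\geq1)=e^{-\sigma w_i}\geq c$. Conditioning on $m_i\geq1$ shifts the law of $w\cdot m$ by $w_i$, so Markov's inequality gives $\PP(m_i\geq1,\ w\cdot m<\frac34)\geq c$. By Lemma~\ref{lem:basic},
\[
    \EE[w\cdot m-\psi(m)]\geq c\sum_i(w_i-\omega_i)=cT.
\]
On the other hand, $\mu w_1\cdots w_n\leq\mu s^n\leq1$ and $(1-\delta)^n\geq c$. Proposition~\ref{prop:hilbert} and Jensen's inequality thus give $Y\leq C$. By Lemma~\ref{lem:bounded}, the exponents $\gamma_i$ of $v$ satisfy $\gamma_i\geq cs$ and $\sum_i(\gamma_i/s-1)^2\leq C$. After sorting, $v(\fm)\leq\omega_i\leq\gamma_i$ and $\sum_i(\gamma_i-\omega_i)=T$. The other claims follow.
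\end{proof}

We now choose the weighted system. Let $\mathcal T$ be the set of numbers $\frac34\cdot2^{-j}\geq s$ with $j\in\NN$. For each $t\in\mathcal T$, we take a $t$-basis $(g_i)$ with the weights $\min\{t,v(g_i)\}$. In addition, for each $i$ we take a polynomial with leading monomial $x_i$ and of the largest possible value $r_i$, with weight $r_i$. By Lemma~\ref{lem:basic}, $0<r_i\leq\omega_i$. For this system,
\begin{equation}\label{eq:betalower}
    \beta(t)\geq\sum_i\min\{t,r_i\}\ \text{ for all }t,\qquad\beta(t)\geq|w(t)|\ \text{ for }t\in\mathcal T.
\end{equation}
Moreover, $N\leq Cn\log d$, and $\sum_j(e'_j)^2\leq\sum_je_j^2\leq Cn$ by~\eqref{eq:beta}. Set
\[
    \Delta(t)=\sum_i\min\{t,\omega_i\}-\beta(t),\qquad L=\int_0^{3/4}\frac{\Delta(t)}{(1-t)^2}\,dt.
\]
The norm defining $\beta(t)$ is at most $\nu_{3/4}$, and at most the Gauss norm shifted by $t$. So $\Delta\geq0$. Since $\Delta(0)=\Delta(\frac34)=0$, equation~\eqref{eq:beta} and an integration by parts give
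\begin{equation}\label{eq:L}
    \prod_j\frac{1-e_j}{1-e'_j}=e^{-L}\prod_i(1-\omega_i).
\end{equation}

\begin{lemma}\label{lem:master}
There is $\eta=e^{-c/\varepsilon}$ such that, whenever $\max\{\frac n{1-\varepsilon},\frac{0.9}{s}\}\leq\sigma\leq s^{-2}$,
\begin{equation}\label{eq:master}
    \log\frac{\mu}{(d-1)^n}\geq(1-\sigma s)Y+\frac V{900}-L+\sigma\EE[D(m)]-\eta.
\end{equation}
Here $m\in\NN^n$ has probability proportional to $e^{-\sigma\omega\cdot m}$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:main} with $\ell=1-\frac\varepsilon2-\EE[e\cdot R]$. Each of $e\cdot R+\delta|Q|$, $H-T$ and $\omega\cdot m$ is a sum of independent variables whose subexponential norms are at most $Cs$ and have sum of squares at most $Cns^2\leq Cs$. By Bernstein's inequality (Theorem 2.8.1 in~\cite{Ve}), each of them deviates from its mean by more than $\varepsilon/8$ with probability at most $2e^{-c\varepsilon^2/s}=2e^{-c/\varepsilon}$.

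As $\EE[\delta|Q|]\leq15s$, this gives $\PP(\mathcal B)\leq2e^{-c/\varepsilon}$. Since $\EE[e^{2\sigma\delta|Q|}]=(1-2\delta)^{-n}\leq C$, the Cauchy--Schwarz inequality gives $\EE[e^{\sigma\delta|Q|}\mathbf 1_{\mathcal B}]\leq e^{-c/\varepsilon}$.

By~\eqref{eq:beta} with $F(t)=\frac{t}{1-t}$, we have $\EE[e\cdot R]-\EE[e'\cdot R']\leq16/\sigma$. Also $\EE[\omega\cdot M]=n/\sigma\leq1-\varepsilon$. Hence $\EE[H]\leq\ell-\frac\varepsilon2+Cs$. Next, $\EE[\omega_im_i]=\omega_i/(e^{\sigma\omega_i}-1)$ is always at most $1/\sigma$, and for regular $i$ it is at most $0.9s/(e^{0.81}-1)<0.73s$. So $\EE[\omega\cdot m]\leq0.74$. Finally, $\PP(\max_jR'_j\geq1)\leq Ne^{-\sigma/4}$. Therefore the event $\mathcal G\cap\{H\leq\ell-\frac\varepsilon4\}$ has probability at least $1-e^{-c/\varepsilon}$. We apply Jensen's inequality on this event and use $0\leq D<1$. With~\eqref{eq:L}, Proposition~\ref{prop:main} becomes
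\[
    \log\mu\geq\sum_i\log\Big(\frac1{\omega_i}-1\Big)-\sigma T-L+\sigma\EE[D(m)]-e^{-c/\varepsilon}.
\]
The function $\log(\frac1x-1)$ has derivative at most $-1/s$ at $s$, and second derivative at least $1/(450s^2)$ on $(0,15s]$. Hence the sum above is at least $n\log(d-1)+Y+V/900$.
\end{proof}

We will use~\eqref{eq:master} with $\sigma$ close to $d$. Its instances with larger $\sigma$ show that $L$ is negligible:

\begin{lemma}\label{lem:L}
We have $L\leq Cs^{7/9}(Y+V+\eta)$.
\end{lemma}

\begin{proof}
Put $U=Y+V+L+\eta$. For $\sigma=\theta/s$ with $2\leq\theta\leq d$, inequality~\eqref{eq:master} gives $\EE[D(m)]\leq sU$, as its left side is at most $0$.

Let $t\in\mathcal T$ satisfy $t\geq C_1s$, where $C_1$ is a large absolute constant, and define $\theta$ by $e^{-0.9\theta}=t/20$. As in the previous proof, $\EE[\omega\cdot m]\leq\frac t{16}+Cs\leq\frac t4$. As in the proof of Lemma~\ref{lem:apriori}, for regular $i$ we get
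\[
    \PP(m_i\geq1,\ \omega\cdot m<t)\geq\tfrac12e^{-1.1\theta}\geq ct^{11/9}.
\]
If $\omega\cdot m<t$, then $D(m)\geq\sum_i(\omega_i-w_i(t))m_i$ by Lemma~\ref{lem:basic}. So the sum of $\omega_i-w_i(t)$ over the regular indices is at most $Cst^{-11/9}U$. The other indices contribute at most $1500sV$. Thus $|\omega|-|w(t)|\leq Cst^{-11/9}U$. By~\eqref{eq:betalower} and the monotonicity of $\beta$,
\[
    \Delta(t)\leq Cst^{-11/9}U\qquad\text{for }2C_1s\leq t\leq\tfrac34.
\]

Next, define $\theta$ by $e^{-0.9\theta}=s$. By Lemma~\ref{lem:apriori}, $\PP(m=0)=\prod_i(1-e^{-\sigma\omega_i})\geq c$. So, for regular $i$, the vector $m$ equals the $i$th unit vector with probability at least $cs^{11/9}$, and there $D(m)=\omega_i-r_i$. The same argument gives $\Delta(t)\leq\sum_i(\omega_i-r_i)\leq Cs^{-2/9}U$ for every $t$.

Integrating the two estimates, we obtain $L\leq Cs^{7/9}U$. For small $s$, the term $L$ in $U$ can be absorbed into the left side.
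\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Part~\ref{main:asym}, we may assume that $\mu\leq(d-1)^n$. Take $\sigma=\frac{1}{s(1-\varepsilon)}$ in~\eqref{eq:master}. By Lemmas~\ref{lem:apriori} and~\ref{lem:L}, the right side is at least $-C\varepsilon$, as required.

For Part~\ref{main:exact}, suppose that $\alpha\leq1-2\varepsilon$ and $\mu\leq(d-1)^n$. Then $\sigma=(1-\varepsilon)/s$ is at least $n/(1-\varepsilon)$, so~\eqref{eq:master} and Lemma~\ref{lem:L} give
\[
    \varepsilon Y+\frac V{900}\leq L+\eta\leq Cs^{7/9}(Y+V)+2\eta.
\]
As $\varepsilon=s^{1/3}$, it follows that $Y+V\leq C\eta/\varepsilon$. Every exponent of $v$ is therefore within $s(Y+\sqrt V)\leq s^3$ of $s$. In particular, $\frac1{v(\fm)}-\frac1\delta<1$, and Lemma~\ref{lem:gap} gives $\ord(f)=d$. Hence $\mu=(d-1)^n$ and $f$ is ordinary. Conversely, if $f$ is ordinary and $\alpha<1$, then $d=\ord(f)$ and $\mu=(d-1)^n$.
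\end{proof}

\begin{example}\label{ex:fermat}
Let $f=x_1^n+\dots+x_n^n$ with $n$ large, so that $\alpha=1$, $d=n$ and $\mu=(d-1)^n$. On the blow-up of the origin, let $v$ be the monomial valuation that gives the weight $\frac1{n+1}$ to both the exceptional divisor and the strict transform of $\{f=0\}$. Then $v(f)=A(v)=1$, $\omega_i=\frac1{n+1}$ for all $i$, $Y=\frac n{n+1}$ and $L=0$. The proof of Lemma~\ref{lem:master} applies to this $v$, but~\eqref{eq:master} is false for $\sigma=(1-\varepsilon)n$. So the lower bound on $\sigma$ is essentially optimal. At threshold $1$, it leaves no room to make the coefficient $1-\sigma s$ positive.
\end{example}

\section{Consequences for Thresholds and Rational Singularities}

In this section, we deduce Theorem~\ref{thm:conj} and Corollary~\ref{cor:rational}. Recall that $\fpt(f)=\lim_{e\to\infty}p^{-e}\max\{N:f^N\notin\fm^{[p^e]}\}$. We use the following consequence of the comparison theorem of Hara and Yoshida (Theorem 6.8 in~\cite{HY}):

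\begin{proposition}\label{prop:HY}
Let $B$ be an integral scheme of finite type over $\mathbb Z$ whose function field has characteristic zero, and let $f$ be a polynomial over $B$ without constant term. If the generic member has log canonical threshold greater than $t$ at the origin, then $\fpt(f_b)\geq t$ for all closed points $b$ of a dense open subset of $B$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Choose $C\geq d_0$ with $C\geq2(1+C)^{2/3}$. Then every $d\geq n+Cn^{2/3}$ satisfies $d\geq d_0$ and $n\leq d-2d^{2/3}$. For Part~\ref{conj:lct}, suppose that $\lct(f)\leq\lambda(f)$. Then $\lct(f)<1$, so $f$ is not rational, and $d=n/\lct(f)\geq1+\mu^{1/n}$. Part~\ref{main:exact} of Theorem~\ref{thm:main} shows that equality holds and that $f$ is ordinary. The converse is clear.

For Part~\ref{conj:fpt}, finite determinacy~\cite{BGM} allows us to assume that $f$ is a polynomial of degree at most $2\mu$. The polynomials of this degree with Milnor number $\mu$ are those for which $\Jac(f)+\fm^{\mu+1}$ has colength $\mu$. They form a constructible subset of an affine space over $\mathbb Z$. Let $B$ be an integral locally closed subscheme contained in this set. If $B$ does not dominate $\operatorname{Spec}\mathbb Z$, we discard one prime. By Noetherian induction, it suffices to show that otherwise Conjecture~\ref{conj} holds at all points of positive characteristic in a dense open subset of $B$.

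If the generic member is ordinary, then so are all members over a dense open subset. These are semi-quasi-homogeneous, and the conjecture holds for them by Theorem 1.3 in~\cite{Sv}. If not, the generic member has $\lct>\lambda$ by Part~\ref{conj:lct}. By Proposition~\ref{prop:HY}, $\fpt(f_b)\geq\lambda$ at the closed points of a dense open subset. Every point of positive characteristic in this subset specializes to one of its closed points, and $f^N\notin\fm^{[p^e]}$ is an open condition. So $\fpt\geq\lambda$ at all these points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
The singularity $x_1^n+\dots+x_n^n$ is not rational, so $\mu_n\leq(n-1)^n$. After enlarging $C$, the other inequalities only have content for large $n$. Let $f$ be non-rational. Then $d\geq n$, and Part~\ref{main:asym} of Theorem~\ref{thm:main} gives $\mu(f)\geq(1-Cn^{-1/3})(d-1)^n$. This proves the lower bound for $\mu_n$. Taking $n$th roots gives $1+\mu(f)^{1/n}\geq(1-C'n^{-4/3})d$ for an absolute constant $C'$, which is the bound for $\lct(f)$. If $f$ is rational, then $\lct(f)=1\geq\lambda(f)$.
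\end{proof}

\end{document}
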